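\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Killing forms of symmetric and alternating groups]{Killing forms of the symmetric and alternating groups and class-nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finite group, Killing form, conjugacy class, conjugation representation, Roth property}
\subjclass[2020]{Primary 20C30, 20D06, 20E45}

\begin{abstract}
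An ad-stable subset of a finite group can be viewed as a `Lie algebra' and has a Killing form. L\'opez Pe\~na, Majid and Rietsch conjectured that this form is nondegenerate for every real conjugacy class of a nonabelian finite simple group. We prove the conjecture for all alternating groups. We also show that every nontrivial conjugacy class of every symmetric group has nondegenerate Killing form, apart from one class in $S_3$ and two in $S_4$. For general degree this was known for involutions and for single cycles of odd length. For the universal calculus we find the rank of the Killing form of any finite group, which shows that a perfect group is nondegenerate if and only if it has the Roth property.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we decide the nondegeneracy of the Killing form for all conjugacy classes of the symmetric groups and all real classes of the simple alternating groups. The setting is the Lie theory of finite groups of L\'opez Pe\~na, Majid and Rietsch \cite{LMR}. There an ad-stable subset $\CC\subseteq G\setminus\{e\}$ of a finite group $G$ defines a bicovariant differential calculus and a braided-Lie algebra $\C\CC$, with Killing form
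\begin{equation}
K(a,b)=|Z(ab)\cap\CC|,\qquad a,b\in\CC .
\end{equation}
Here $Z(g)$ is the centraliser of $g$. Cartan's criterion suggests that $K$ should be nondegenerate when $G$ is simple, and the largest and smallest choices of $\CC$ give two versions of this question.

\begin{definition}\cite{LMR}
The group $G$ is {\em nondegenerate} if $K$ is nondegenerate for the universal calculus $\CC=G\setminus\{e\}$. It is {\em class-nondegenerate} if $K$ is nondegenerate whenever $\CC$ is a nontrivial real conjugacy class that generates $G$.
\end{definition}

On the first version, \cite[Theorem~4.2]{LMR} says that $G$ is nondegenerate if it has the {\em Roth property}, that is, if no irreducible representation is absent from the conjugation representation $\C G$. On the second, computations up to order $75{,}000$ led to the following.

\begin{conjecture}\label{con}\cite{LMR}
Every nonabelian finite simple group is class-nondegenerate.
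\end{conjecture}

The class of transpositions in $S_n$ was treated in \cite{LMR}, where it was also suggested that $S_n$ is class-nondegenerate. Piterman and Roelants \cite{PR} proved nondegeneracy for some classes of involutions, including those of the simple groups of Lie rank one in characteristic two. The closest work to ours is that of Dietzel and Roelants \cite{DR}. They proved the conjecture for $PSL(2,q)$ and checked it by computer up to order $10^9$. In $S_n$ and $A_n$ they settled the classes of involutions and the real classes of single cycles of odd length.

Our main results cover all cycle types and all degrees. We prove (Theorem~\ref{Sn}) that the Killing form of a nontrivial class of $S_n$ is nondegenerate unless the cycle type is $(3)$, $(3,1)$ or $(2,2)$. These three classes do not generate, so every symmetric group is class-nondegenerate. We then deduce (Theorem~\ref{An}) that {\em Conjecture~\ref{con} holds for $A_n$ for every $n\ge5$}.

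We also sharpen the theorem of \cite{LMR} on the universal calculus to a formula for the dimension of $\ker K$ (Theorem~\ref{univ}). This decides the case of exactly one absent irreducible, which was left open there, and gives
\[
{\rm Nondegenerate}\ =\ {\rm Roth}\ \cup\ \{\text{one irreducible absent, of dimension }1\}.
\]

The method of \cite{DR} is to find a coset of a centraliser that meets the class in one or two elements. We allow more general matrix coefficients of the conjugation representation in place of the indicator function of a coset. They are chosen so that, once one longest cycle of a permutation in their support is known, the other cycles are forced one after another. Most of the work goes into forcing the first cycle, and the way to do this depends on which short cycle lengths occur.

We do not prove Conjecture~\ref{con} in full: we add no new cases among the groups of Lie type or the sporadic groups. Nor do we treat arbitrary unions of classes in $S_n$ or $A_n$. All representations are over $\C$, and permutations are composed from right to left.

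\section{The kernel of the Killing form and the universal calculus}

Let $\CC$ be an ad-stable subset of $G$ and $\rho$ the conjugation representation on $\C\CC$. We call $\CC$ {\em independent} if the operators $\rho(a)$, $a\in\CC$, are linearly independent. The next lemma is essentially in \cite[Section~2]{DR}; compare also the proof of \cite[Proposition~3.4]{LMR}.

\begin{lemma}\label{gram}
If $\CC$ is stable under inversion then $\ker K=\{f\in\C\CC\mid\rho(f)=0\}$. In particular $K$ is nondegenerate if and only if $\CC$ is independent.
\end{lemma}
\begin{proof}
The matrix $K(a^{-1},b)=\Tr(\rho(a)^\dagger\rho(b))$ is the Gram matrix of the $\rho(a)$ for a positive definite hermitian form. It differs from $K$ by a permutation of the rows.
\end{proof}

\begin{theorem}\label{univ}
Let $G\ne\{e\}$ and let $V_1,\dots,V_s$ be the irreducibles absent from the conjugation representation $\C G$. For the universal calculus,
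\[
\dim\ker K=\max\Big\{0,\ \sum_{j=1}^s(\dim V_j)^2-1\Big\}.
\]
Thus $G$ is nondegenerate if and only if $s=0$, or $s=1$ and $\dim V_1=1$.
\end{theorem}
\begin{proof}
The representations $\C G$ and $\C(G\setminus\{e\})$ have the same constituents. So the annihilator $J$ of the latter in the group algebra is the sum of the matrix blocks of $V_1,\dots,V_s$. By Lemma~\ref{gram}, $\ker K$ consists of the elements of $J$ in which $e$ has coefficient zero. If $J\neq0$ this condition has codimension one, since $J$ is stable under translation.
\end{proof}

\begin{corollary}
A nontrivial perfect group is nondegenerate if and only if it has the Roth property. The nonabelian finite simple groups which are not nondegenerate are exactly the $PSU(n,q)$ with $n\ge3$ prime to $2(q+1)$.
\end{corollary}
\begin{proof}
The trivial representation is never absent. The groups listed are the nonabelian finite simple groups without the Roth property \cite{HSTZ,HZ}.
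\end{proof}

For a conjugacy class we work with the dual of the independence condition. Write $M(W)$ for the span of the matrix coefficients of a representation $W$. This space of functions depends only on the set of constituents of $W$, and it is stable under left and right translation. Restriction to a subgroup $H$ maps $M(W)$ onto $M(W|_H)$, and extension by zero maps $M(U)$ into $M({\rm Ind}_H^GU)$.

We call the elements $\sum_{b\in\CC}\Phi(b)b$ with $\Phi\in M(\C\CC)$ {\em test vectors}. They form a subrepresentation of $\C\CC$, whose annihilator is the space of linear relations among the $\rho(b)$. Hence {\em a conjugacy class is independent if and only if one of its elements is a test vector}. We will also need a variant of the $2$-element condition of \cite{DR}.

\begin{lemma}\label{two}
Let $a,a'$ lie in a conjugacy class $\CC$ and be conjugate in the subgroup generated by $Z(a)$ and $Z(a')$. Then the conjugates of $a+a'$ span $\C\CC$.
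\end{lemma}
\begin{proof}
In the quotient by this span, $a=-a'$ is fixed by both centralisers. So $a=a'$ there as well, and $a=0$.
\end{proof}

\section{The conjugation representations of $S_n$}

Let $\CC_\mu\subseteq S_n$ be the class of cycle type $\mu$. The aim of this section and the next is the following.

\begin{theorem}\label{Sn}
The class $\CC_\mu$ is independent if and only if $\mu$ is not one of $(3)$, $(3,1)$, $(2,2)$. Hence these are the only nontrivial conjugacy classes of symmetric groups with degenerate Killing form.
\end{theorem}

Throughout, $m_j$ is the number of parts of $\mu$ equal to $j$, the largest part is $\ell$, and
\[
m=m_\ell,\qquad r=m_1 .
\]
We write $S^\lambda$ for the Specht modules and $\epsilon$ for the sign, and we often omit the commas in partitions. A function $\phi$ on $S_j$ is identified with $\sum_h\phi(h)h$. Then $\phi\in M(U)$ precisely when $\phi$ acts as zero on each irreducible absent from $U$.

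Let $U\cdot U'$ denote the induction product. For a representation $U$ of $S_j$ let $\Sym^k[U]$ be the plethysm, that is, the representation of $S_{jk}$ induced from the representation $U^{\otimes k}$ of $S_j\wr S_k$. Let $L_j$ be the conjugation representation of $S_j$ on its $j$-cycles. The structure of centralisers gives, as in \cite{Sun},
\begin{equation}\label{pleth}
\C\CC_\mu\cong\prod_j\Sym^{m_j}[L_j].
\end{equation}
The restriction of $L_j$ to $S_{j-1}$ is the regular representation. By a theorem of Swanson \cite{Sw}, conjectured by Sundaram, the irreducibles absent from $L_j$ for $j\ge2$ are exactly
\begin{equation}\label{swanson}
S^{(j-1,1)},\qquad S^{(2,1^{j-2})}\ \text{ if $j$ is odd},\qquad S^{(1^j)}\ \text{ if $j$ is even}.
\end{equation}
In particular $L_3=S^3\oplus S^{111}$ and $L_4=S^4\oplus S^{22}\oplus S^{211}$.

\subsection{Blocks and weights}

Partition $\{1,\dots,n\}$ into {\em blocks} and sort the blocks into {\em colours}. Each colour consists of some number $k$ of blocks of a common size $j$, and carries a representation $U$ of $S_j$. Call the colouring {\em admissible} if every constituent of the product of the $\Sym^k[U]$, over all colours, occurs in $\C\CC_\mu$. We have
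\[
\Sym^k[U\oplus U']=\bigoplus_i\Sym^i[U]\cdot\Sym^{k-i}[U'].
\]
So by (\ref{pleth}) we may divide $m_j$ blocks of size $j$ among several colours, provided the direct sum of their representations embeds in $L_j$. Finally, give each block $B$ a {\em weight} $\phi_B\in M(U)$, regarded as a function on the permutations of $B$.

\begin{lemma}\label{weights}
For an admissible colouring there is $\Phi\in M(\C\CC_\mu)$ with the following properties.
\begin{enumerate}
\item If $\Phi(h)\ne0$ then $h$ maps each block onto a block of the same colour, and $\phi_B(h|_B)\ne0$ for each block with $h(B)=B$.
\item If $h$ preserves every block then $\Phi(h)=\prod_B\phi_B(h|_B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a colour with blocks $B_1,\dots,B_k$, write $\phi_{B_i}(h)=\Tr(X_ih)$ with $X_i\in{\rm End}(U)$. Consider the function $\Tr((X_1\otimes\dots\otimes X_k)h)$ on $S_j\wr S_k$. It is a product over the cycles of $h$ on the blocks, and a preserved block $B$ contributes $\phi_B(h|_B)$. Multiply these functions over the colours and extend by zero.
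\end{proof}

Now fix $a\in\CC_\mu$. We call $b\in\CC_\mu$ a {\em solution} if $h=a^{-1}b$ has $\Phi(h)\neq0$, and we keep the notation $b=ah$. The sum of $\Phi(h)b$ over the solutions is a test vector. In particular $\CC_\mu$ is independent if $a$ is the unique solution.

A {\em free block} has a colour of its own, the trivial representation and constant weight $1$. For example, the factor $\Sym^r[L_1]=S^{(r)}$ in (\ref{pleth}) provides a free block of size $r$.

Most other blocks $B$ will have a distinguished point $\dot B$, the {\em leader}. For these we specify only the {\em inner weight}, the restriction of $\phi_B$ to the stabiliser of $\dot B$. It can be any element of $M(U|_{S_{j-1}})$. A {\em plain block} of size $j$ has inner weight $e$, and the plain blocks of size $j$ form one colour with representation $L_j$.

Solutions obey three rules, which we use repeatedly.
\begin{enumerate}
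\item[(R1)] If $h$ fixes $\dot B$ then $h(B)=B$ and $h|_B$ is in the support of the inner weight. If $B$ is plain then $h$ fixes it pointwise.
\item[(R2)] Suppose that some cycles of $b$ have been located and the remaining parts of $\mu$ are at most $j$. Then a path $x_1\to\dots\to x_k$ of $b$ through distinct points outside those cycles has $k\le j$. If $k=j$ it closes up, so that $b(x_j)=x_1$.
\item[(R3)] Let $X$ be the union of the blocks of a colour, with $a(X)=(X\setminus\{x\})\cup\{x'\}$ for some $x\in X$, $x'\notin X$. Then $x$ and $x'$ lie in one cycle of $b$. Indeed $b(X)=a(X)$, so the cycle of $x$ must leave $X$ and can do so only at $x'$.
\end{enumerate}

A {\em chain from $d$ to $z$} consists of cycles $\gamma_1,\dots,\gamma_s$ of $a$ of weakly decreasing lengths, a point $d_0=d$ outside them, points $d_k\in\gamma_k$ with $d_s=z$, and plain blocks
\[
\{d_{k-1}\}\cup(\gamma_k\setminus\{d_k\})\quad\text{with leader }d_{k-1},\qquad 1\le k\le s.
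\]
The point $z$ belongs to a block outside the chain, and $d=z$ if $s=0$. Our chains either have cycles of a single length or contain all the cycles of $a$ in some range of lengths. Suppose that $h(d)=d$ and that all cycles of $b$ longer than $\gamma_1$ have been located elsewhere. Then (R1) and (R2), used alternately, show that $h$ fixes every $\gamma_k$ pointwise.

The {\em tail} of $a$ is the set of its cycles of length strictly between $1$ and $\ell$. We describe cycles by the blocks containing their points, with $B^k$ standing for $k$ consecutive points of $B$ other than the leader. In the {\em standard layout} the $\ell$-cycles of $a$ are
\begin{equation}\label{layout}
c_j=(B_j^{\ell-1}\,\dot B_{j+1})\quad(1\le j<m),\qquad c_m=(B_m^{\ell-1}\,d),
\end{equation}
and the tail is a chain from $d$ to $z$. The block $B_1$ has no leader and has a colour of its own, so $h(B_1)=B_1$. We write $c_1=(x_1\cdots x_\ell)$.

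Sometimes the test vector will be a product $v_1\cdots v_k$ of elements of the group algebras of the symmetric groups of disjoint sets. Suppose each $v_i$ is a single permutation or a sum of two permutations to which Lemma~\ref{two} applies. Then $\CC_\mu$ is again independent, because the factors can be conjugated separately.

\subsection{Enlarging the free block}

When there are fixed points we have further admissible colourings.

\begin{lemma}\label{pieri}
Let $r\ge1$.
\begin{enumerate}
\item Let $\ell\ge4$ and $\nu\vdash\ell-1$, with $\nu\ne(\ell-1)$ if $r=\ell-2$. Then every constituent of $S^\nu\cdot S^{(r+1)}$ occurs in $L_\ell\cdot S^{(r)}$.
\item Let $\nu\vdash6$ with $\nu\ne51,1^6$. Then every constituent of $S^\nu\cdot S^{(r+2)}$ occurs in $\Sym^2[L_4]\cdot S^{(r)}$. If also $\nu\ne33$, it occurs in $\Sym^2[S^4\oplus S^{211}]\cdot S^{(r)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
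Let $S^\lambda$ be such a constituent. By Pieri's rule $\lambda_{i+1}\le\nu_i\le\lambda_i$ for all $i$, and $\lambda_1>r$. Moreover $S^\lambda$ occurs in $S^\kappa\cdot S^{(r)}$ exactly for $\kappa$ in
\[
\Lambda=\{\kappa\mid \lambda_{i+1}\le\kappa_i\le\lambda_i\ \text{for all }i,\ \ |\kappa|=|\lambda|-r\}.
\]
This set is nonempty and is connected under moves of a single box. Since $0<r<\lambda_1$, it is a single point only when $\lambda$ is a rectangle, and then $\kappa$ is obtained by shortening the last row. We must find a member of $\Lambda$ that occurs in the first factor.

(1) The two partitions in (\ref{swanson}) do not differ by the move of one box. So failure requires that $\Lambda$ consist of just one of them and that $\lambda$ be a rectangle. As $\lambda_1\ge2$, this leaves only $\lambda=(\ell-1,\ell-1)$, $r=\ell-2$, $\nu=(\ell-1)$.

(2) The three summands of $\Sym^2[S^4\oplus S^{211}]$ have the following constituents. The second line is Pieri's rule, and the other two are instances of the rule for symmetric squares in \cite{CL}.
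\[
\begin{array}{ll}
\Sym^2[S^4]: & 8,\ 62,\ 44,\\
S^4\cdot S^{211}: & 611,\ 521,\ 51^3,\ 4211,\\
\Sym^2[S^{211}]: & 422,\ 41^4,\ 3311,\ 3221,\ 321^3,\ 2^4,\ 2^21^4.
\end{array}
\]
The other eight partitions of $8$ fall into the connected components
\[
\{71\},\qquad\{2^31^2\},\qquad\{53,\ 431,\ 332\},\qquad\{31^5,\ 21^6,\ 1^8\}.
\]
Suppose $\Lambda$ lies in one of them. If it contains $21^6$ or $1^8$ then $\lambda$ has at least seven rows and $\nu=1^6$. Otherwise, if $\Lambda$ is a single point then $\lambda$ is $77$, $55$ or $333$. The first is impossible, and the others give $\nu=51$ and $\nu=33$.

In the remaining case $\Lambda$ contains $431$ and one of $53$, $332$. If $\lambda_3\le2$ it would also contain $521$ or $422$ respectively. So $\lambda_3\ge3$ and $\nu=33$. This proves the second assertion. The first follows from the same analysis, because $S^{431}$ and $S^{332}$ occur in $S^{22}\cdot S^{211}\subseteq\Sym^2[L_4]$.
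\end{proof}

\section{Nondegeneracy for the conjugacy classes of $S_n$}

We prove Theorem~\ref{Sn} by induction on $n$, going through the possible shapes of $\mu$. The induction hypothesis is used only in Proposition~\ref{single}.

\subsection{$S_n$ with all cycle lengths present or with one longest cycle}

\begin{proposition}\label{full}
If $m_1,\dots,m_\ell$ are all positive then $\CC_\mu$ is independent.
\end{proposition}
\begin{proof}
Let $a$ have a cycle $(p_\ell\cdots p_1)$. For each $j\geq2$ take a chain of $m_j-1$ cycles of length $j$ from $p_j$ to $z_j$. Let $z_j$ lead one more plain block of size $j$, whose other points form a $(j-1)$-cycle of $a$. The free block consists of $p_1$ and the remaining $r-1$ fixed points. Then $a$ has type $\mu$.

By (R3), the points $p_\ell,\dots,p_1$ lie in one cycle of any solution $b$. That cycle has no other points. Also $h$ preserves colours and the $p_j$ have distinct colours, so $h$ fixes each $p_j$. Following the chains in order of decreasing $j$ gives $b=a$.
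\end{proof}

\begin{proposition}\label{single}
If $\ell\ge4$, $m=1$ and $r\ge1$ then $\CC_\mu$ is independent.
\end{proposition}
\begin{proof}
Use the standard layout with $B_1=\{x_1,\dots,x_{\ell-1}\}$, and with a free block made of $z$ and the fixed points. If $r\ne\ell-2$ then Lemma~\ref{pieri}(1) allows any weight on $B_1$. With the weight $e$, the unique solution is $a$.

Let $r=\ell-2$. The lemma still allows any weight whose coefficients sum to zero. Let $a'$ be $a$ with the entries $x_2,x_3$ interchanged, and take the weight $e-a^{-1}a'$. This gives the test vector $a-a'$. Hence all reorderings of the long cycle of $a$ are congruent modulo test vectors, and it is enough to show that their sum is a test vector.

By Proposition~\ref{full} we may assume that $m_k=0$ for some $1<k<\ell$. Let $\phi$ be a class function on $S_\ell$ which is $1$ on the $\ell$-cycles and is otherwise supported on $e$ and the $k$-cycles. We can choose it orthogonal to both characters in (\ref{swanson}). For odd $\ell$ take the values $(\ell-2)!$ at $e$ and $0$ on the $k$-cycles. For even $\ell$, the two characters take the values $(\ell-1,1)$ at $e$ and $(\ell-k-1,\pm1)$ at a $k$-cycle, and these vectors are linearly independent. Thus $\phi\in M(L_\ell)$.

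Let $\mu'$ be $\mu$ without its part $\ell$. It has $r\geq2$ parts equal to $1$, so $\CC_{\mu'}$ is independent by induction. Hence some $\Phi'\in M(\C\CC_{\mu'})$ restricts on $\CC_{\mu'}$ to the indicator function of the rest of $a$. The extension by zero of $\phi\otimes\Phi'$ lies in $M(L_\ell\cdot\C\CC_{\mu'})=M(\C\CC_\mu)$. No element of $\CC_\mu$ has a $k$-cycle or $\ell$ fixed points, so the resulting test vector is the required sum.
\end{proof}

\subsection{$S_n$ with a cycle of length at least five}

Let $\ell\ge5$. Let $U_0$ be the sum of one copy of each $S^\lambda$ with $\lambda\vdash\ell$ other than $(\ell)$, $(\ell-1,1)$, $(2,1^{\ell-2})$, $(1^\ell)$. Let $T$ be the sum of the two among these four which occur in $L_\ell$. By (\ref{swanson}) we can write
\[
L_\ell=U_0\oplus T\oplus A.
\]

\begin{lemma}\label{large}
\begin{enumerate}
\item A linear combination of even permutations which acts as zero on $\C^\ell$ lies in $M(U_0)$.
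\item If $\tau\in S_{\ell-1}$ is a double transposition then $e-\tau$ is an inner weight for $A$.
\item If $\gamma\in S_{\ell-1}$ is a $3$-cycle then $e+\gamma+\gamma^2$ is an inner weight for $T\oplus A$.
\end{enumerate}
\end{lemma}
\begin{proof}
The element in (1) also acts as zero on $\C^\ell\otimes\epsilon$, hence on all four excluded irreducibles.

Let $\nu\vdash\ell-1$. The multiplicity of $S^\nu$ in the restriction of $L_\ell$ is $\dim S^\nu$. In the restriction of $U_0\oplus T$ it is at most the number of addable boxes of $\nu$. For $\ell\ge6$ this number is at most $\ell-3$, while $\dim S^\nu\ge\ell-2$ unless $S^\nu$ is trivial or sign. So the restriction of $A$ lacks at most those two. For $\ell=5$ the branching rule shows that it is $S^{31}\oplus S^{211}$, so that $S^{22}$ is also absent.

The element $e-\tau$ acts as zero on all the absent representations. The restriction of $T$ contains the trivial and sign representations, and $e+\gamma+\gamma^2$ acts as zero on $S^{22}$.
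\end{proof}

\begin{proposition}\label{five}
If $\ell\ge5$ then $\CC_\mu$ is independent.
\end{proposition}
\begin{proof}
(i) Suppose $r=0$. Use the standard layout with $B_1=\{x_1,\dots,x_{\ell-1},z\}$ of colour $U_0$ and $B_2,\dots,B_m$ of colour $A$. For $j\ge2$ write $c_j=(y_1\cdots y_\ell)$ and give $B_j$ the inner weight
\begin{equation}\label{inner}
e-(y_1y_4)(y_2y_3).
\end{equation}
Its second term would give $b$ both the fixed point $y_3$ and the $2$-cycle $(y_2y_4)$.

For $B_1$ start with $(e-(x_1x_2))(e-(x_3x_4))$, which acts as zero on $\C^\ell$. Each term $h\neq e$ has $h(x_2)=x_1$ or $h(x_4)=x_3$, and so would give $b$ a fixed point. Since $\ell-1\ge4$, the representation $\C^{\ell-1}$ of $S_{\ell-1}$ has no constituent in common with its sign twist. So the even and the odd elements of a point stabiliser span the same space of operators on $\C^\ell$. We may therefore replace $(x_1x_2)$ by a combination of even $h$ with $h(x_2)=x_1$, and likewise for $(x_3x_4)$. By Lemma~\ref{large}(1) the result is a weight for $U_0$.

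In any solution $h$ now fixes $B_1$ pointwise. Then $c_1$ closes up by (R2), so $h$ fixes $B_2$ pointwise by (R1), and so on through $c_m$ and the tail. Thus $a$ is the unique solution.

(ii) Suppose $r\ge1$ and $m_2=0$. Keep $B_2,\dots,B_m$ as in (i), and put $z$ in the free block with the fixed points. Give $B_1=\{x_1,\dots,x_{\ell-1}\}$ the weight $e-(x_1x_4)(x_2x_3)$. This is admissible by Lemma~\ref{pieri}(1), because $U_0\oplus T$ has the same constituents as $L_\ell$. Since $b$ has no $2$-cycle, $a$ is again the unique solution.

(iii) Suppose $r\ge1$ and $m_2\ge1$. By Proposition~\ref{single} we may assume $m\ge2$. Let $B_1$ have colour $U_0$ and let $B_2,\dots,B_m$ have colour $T\oplus A$. Take
\[
c_1=(x_1\cdots x_\ell)=(B_1^{\ell-3}\,x_{\ell-2}\,x_{\ell-1}\,\dot B_2),\qquad c_j=(B_{j-1}^3\,B_j^{\ell-4}\,\dot B_{j+1})\quad(2\le j\le m),
\]
where $\dot B_{m+1}$ stands for $d$. The cycles of lengths $3,\dots,\ell-1$ form a chain from $d$ to $z$. The last three points of $B_m$ are $z$ and the points of a $2$-cycle $(pq)$ of $a$. The other $2$-cycles form a chain from $x_{\ell-1}$ to $z'$, and $z'$ leads one more plain block of size $2$, whose other point is fixed by $a$. The free block consists of $x_{\ell-2}$ and the remaining fixed points. By (R3), the points $x_{\ell-2},x_{\ell-1},x_\ell$ lie in one cycle of any solution.

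Let $u_1,u_2,u_3$ be the first three points of $c_2$, and give $B_1$ the weight
\[
e+(x_1u_3u_1u_2x_2)+(x_1u_1u_3x_2u_2)-(x_1u_1u_2)-(x_1u_3x_2)-(x_2u_2)(u_1u_3).
\]
Each point has the same three images under the positive terms as under the negative ones, so Lemma~\ref{large}(1) applies. The five terms other than $e$ give $b$ the respective paths
\[
u_1u_3u_2x_3,\qquad x_1u_2x_2u_3x_3,\qquad x_1u_2x_2x_3,\qquad u_1u_2u_3x_3,\qquad x_1x_2u_3u_2x_3.
\]
In each case the cycle through $x_3,\dots,x_\ell$ has at least three further points, which is too many. So $h$ fixes $B_1$ pointwise, and the cycle of $b$ through $x_1$ has the same points as $c_1$. Its last three points have distinct colours, so this cycle is $c_1$.

For $j\ge2$ let $y$ be a point of $B_j$ in $c_j$. If $j<m$, take the inner weight $e-(yv_2)(v_1v_3)$, where $v_1,v_2,v_3$ are the first three points of $c_{j+1}$. If $j=m$, take $e+(ypq)+(yqp)$. Every term other than $e$ inserts one or two extra points into $c_j$ after $y$, contrary to (R2). So $h$ fixes $B_2,\dots,B_m$ pointwise in turn, and $b$ contains all the $c_j$ and $(pq)$. The two chains now give $b=a$.
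\end{proof}

\subsection{$S_n$ with longest cycles of length four}

\begin{proposition}\label{four0}
If $\ell=4$ and $r=0$ then $\CC_\mu$ is independent.
\end{proposition}
\begin{proof}
In each case below $B_1=\{x_1,x_2,x_3,w\}$ for a point $w$ to be specified. Number these points $1,2,3,4$ and put $\pi=(123)\,h|_{B_1}$. Then $b|_{B_1}$ is $\pi$ with the values $1,4$ replaced by $x_4,a(w)$. So in a solution $\pi$ fixes neither $2$ nor $3$. By translation invariance we may specify the weight of $B_1$ as a function of $\pi$.

We will force $\pi\in\{(123),(132)\}$. The test vector then has the factor
\begin{equation}\label{pair}
(x_1x_2x_3x_4)+(x_1x_3x_2x_4).
\end{equation}
These two cycles generate $S_4$, so Lemma~\ref{two} applies to this factor.

(i) Suppose $m=1$. Use the standard layout with $w=z$ and the weight
\[
(123)+(132)-e+(14)+(24)+(34)+\tfrac13\sum_{\pi(2)=2}\epsilon(\pi)\pi .
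\]
On $S^{31}$ the last sum vanishes and $e+(123)+(132)=(12)+(13)+(23)$. So the weight acts there as the sum of all transpositions minus $2e$, which is zero. It also vanishes on the sign representation, and so lies in $M(L_4)$. All terms after the first two fix $2$ or $3$. Hence the test vector is (\ref{pair}) times the tail.

(ii) Suppose $\mu=(4^m)$. Use the standard layout with $w=z$. Give $B_1$ the colour $S^{211}=S^{31}\otimes\epsilon$ and the weight $\epsilon(\pi)(\delta_{\pi(4),4}-\delta_{\pi(2),2})$. Give the other blocks the colour $S^4$ and constant weight $1$.

As $b$ has no cycles of length $1$ or $2$, we get $\pi\in\{(123),(132)\}$. For the same reason, once $h$ fixes $\dot B_j$ the cycle $c_j$ is determined up to the order of its two middle points. So the test vector is a product of $m$ factors of the form (\ref{pair}).

(iii) Suppose $m\ge2$ and the tail is nonempty. Modify the standard layout by taking $c_m=(B_m^2\,w\,d)$ and putting $z$ in $B_m$. Give $B_1$ the colour $S^{211}$ and the weight $\epsilon(\pi)(\delta_{\pi(4),4}-\delta_{\pi(1),1})$.

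In a solution $\pi$ is a $3$-cycle fixing $1$ or $4$. If it fixes $1$ then $b$ has a path of four points from $w$ to $d$, so $b(d)=w$. Then $h(d)\in B_m$, which is impossible because $d$ lies in a block of the tail. So $\pi\in\{(123),(132)\}$.

Give $B_j$, $j\ge2$, the colour $S^{22}$ and the inner weight $e-\gamma$, where $\gamma$ is the $3$-cycle taking the second point of $c_j$ to the first. The term $\gamma$ would give $b$ a fixed point. So the test vector is (\ref{pair}) times the other cycles of $a$.
\end{proof}

When there are fixed points we need a fact about $S_6$. Let it act on $\{1,2,3\}\sqcup I$ with $|I|=3$, and let $\Sigma$ be the symmetric group of $\{1,2,3\}$. Call $\pi\in S_6$ {\em long} if $\pi(p)=q$, $\pi(q)=s$ and $\pi(s)\notin I$ for some ordering $p,q,s$ of $I$.

\begin{lemma}\label{six}
If $g\in M(S^{51}\oplus S^{33}\oplus S^{1^6})$ vanishes on all long permutations, then $g(\sigma\pi)=g(\pi)$ for all $\sigma\in\Sigma$ and $\pi\in S_6$.
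\end{lemma}
\begin{proof}
These $g$ form a representation of $\Sigma\times\Sigma$ under left and right translation, which does not contain the function $\epsilon$. Let $V\subset\C^{\{1,2,3\}}$ and $W\subset\C^I$ be the subspaces of coordinate sum zero. Under the stabiliser of $I$ we have
\[
S^{51}=\C\oplus V\oplus W,\qquad S^{33}=\C\omega\oplus(V\otimes W)
\]
with $\omega$ invariant. So it is enough to rule out subrepresentations of the types $V\boxtimes\C$ and $V\boxtimes V$.

We use only the long permutations $\pi=(3\,p\,q\,s)$. They lie in the group $S_4$ of $\{3\}\cup I$, which commutes with $(12)$. Let $v_\pm\in V$ be unit eigenvectors of $(12)$ with eigenvalues $\pm1$. By Pieri's rule the eigenspaces of $(12)$ in $S^{33}$ are the following representations of $S_4$. The space $v_-\otimes W$ is $S^{22}$, and $\pi$ acts on it as $(ps)$ does. The space $\C\omega\oplus(v_+\otimes W)$ is $S^{31}\subset\C^{\{3\}\cup I}$, with $v_+\otimes W$ corresponding to $W$ and $\omega$ to a multiple of the projection of the basis vector at $3$.

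A subrepresentation of type $V\boxtimes\C$ consists of the functions
\[
\langle v,\pi\alpha\rangle+\langle v\otimes\eta,\pi\omega\rangle,\qquad v\in V,
\]
for fixed $\alpha\in\C^I$ and $\eta\in W$, where the brackets are the invariant bilinear forms. Taking $v=v_+$ gives $\alpha_s=c\,\eta_p$ for all $p\ne s$, with a constant $c\ne0$. So $\eta$ has equal coordinates, and $\eta=\alpha=0$.

One of type $V\boxtimes V$ consists of the functions
\[
c\,\langle v,\pi v'\rangle+\Tr(N\pi_{v,v'}),\qquad v,v'\in V,
\]
for fixed $c\in\C$ and $N\in{\rm End}(W)$. Here $\pi_{v,v'}$ is the block of $\pi$ from $v'\otimes W$ to $v\otimes W$. Taking $v=v'=v_-$ gives $c+\Tr(N(ps))=0$. The three transpositions sum to zero on $W$, so $c=0$.

Now view $N$ as an $I\times I$ matrix with zero row and column sums. Taking $v=v'=v_+$ gives $N_{pq}+N_{qs}=0$ for every ordering. Hence $N_{pq}=-N_{qs}=N_{sp}=-N_{pq}$, and $N=0$.
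\end{proof}

\begin{proposition}\label{four1}
If $\ell=4$ and $r\ge1$ then $\CC_\mu$ is independent.
\end{proposition}
\begin{proof}
By Proposition~\ref{single} we may assume $m\ge2$. Following Lemma~\ref{pieri}(2), we use a block $P$ of size $6$ with a colour of its own and a free block of size $r+2$. The tail is a chain from $d$ to $z$. Write $c_1=(x_1x_2x_3x_4)$ and $c_2=(u_1u_2u_3u_4)$.

(i) Suppose $m=2$. Let $P=\{x_1,x_2,x_3,u_1,u_2,u_3\}$ and $d=u_4$. The free block consists of $x_4$, $z$ and the fixed points. Give $P$ the weight
\[
(e-(x_2u_1u_2))(e-(u_3x_1x_3)),
\]
which acts as zero on $\C^6$ and on the sign representation. Its three terms other than $e$ give the paths $x_1x_2u_2x_3x_4$, $u_1u_2u_3x_2x_3u_4$ and $u_1u_3x_2u_2x_3u_4$. These are too long, so $a$ is the unique solution.

(ii) Suppose $m\ge3$. Take blocks $B_1,\dots,B_{m-2}$ of colour $S^{22}$, all with leaders, and let
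\begin{gather*}
c_1=(P^3\,\dot B_1),\qquad c_2=(P^2\,B_1\,\dot B_2),\qquad c_m=(B_{m-2}^2\,w\,w'),\\
c_j=(B_{j-2}^2\,B_{j-1}\,\dot B_j)\quad(2<j<m).
\end{gather*}
Here $\dot B_{m-1}$ stands for $d$, and $w\in P$. The free block consists of $w'$, $z$ and the fixed points.

A solution maps $P=\{x_1,u_1,w\}\sqcup I$ onto $\{x_4,u_3,w'\}\sqcup I$, where $I=\{x_2,x_3,u_2\}$. Identify both of the other triples with $\{1,2,3\}$. A long permutation then gives a path of five points, so it does not occur in a solution.

The dual statement of Lemma~\ref{six} is that the difference of $\pi$ and $\sigma\pi$ acts on $S^{51}\oplus S^{33}\oplus S^{1^6}$ as a combination of long permutations. So $P$ has an admissible weight consisting of $e-(x_3w)$ and terms for which $b|_P$ is long. The term $(x_3w)$ gives the path $x_1x_2x_3w'$. Then $b(w')=x_1$ and $h(w')=\dot B_1$, contrary to the colours. Hence $h$ fixes $P$ pointwise.

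Give $B_j$ the inner weight $e-(yv_1v_2)$, where $y$ is its point in $c_{j+1}$ and $v_1,v_2$ are the first two points of $c_{j+2}$. The second term inserts $v_2$ into $c_{j+1}$, contrary to (R2). So $h$ fixes $B_1,\dots,B_{m-2}$ pointwise in turn, all the $c_j$ close up, and the tail gives $b=a$.
\end{proof}

\subsection{$S_n$ with cycles of length at most three}

Classes of involutions were settled in \cite{DR}. We include the fixed-point-free case because we need it in the following form.

\begin{lemma}\label{match}
If $k\ne2$ there are $a,y\in\CC_{(2^k)}$ with $aZ(y)\cap\CC_{(2^k)}=\{a\}$. In particular $\CC_{(2^k)}$ is independent.
\end{lemma}
\begin{proof}
For odd $k$ take a $2k$-gon. For even $k$ take a $2$-gon and a $(2k-2)$-gon. Let $y,y'$ be the two matchings formed by alternate edges, and let $a$ be the antipodal map of each polygon. Then $aya=y'$. An involution in $aZ(y)$ interchanges $y$ and $y'$, so it is a symmetry of each polygon. On each polygon it is either antipodal or a reflection with fixed vertices.
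\end{proof}

\begin{proposition}\label{three2}
If $\ell=3$, $m_2\ge1$ and $r=0$ then $\CC_\mu$ is independent.
\end{proposition}
\begin{proof}
(i) Suppose $m=1$. Use the standard layout with $B_1=\{x_1,x_2,z\}$ of colour $L_3$ and weight $e+(x_1x_2z)+(x_2x_1z)$. Let $(vz)$ be the last $2$-cycle of the tail.

The first term gives $b=a$, and the third gives a fixed point. The second gives the path $z\to x_2\to v$, which closes up, so $h(v)=v$. The blocks of the tail have size $2$, so the chain can be followed backwards from $v$, and $h$ fixes all of them pointwise. The test vector is therefore
\[
(x_1x_2x_3)(vz)+(zx_2v)(x_1x_3)
\]
times the other $2$-cycles. The two centralisers generate $S_5$, so Lemma~\ref{two} applies.

(ii) Suppose $m\ge2$. Take blocks $E=\{u,u'\}$ and $B_1=\{p,p',x\}$, and let
\[
c_1=(u\,p\,x),\qquad c_2=(u'\,p'\,\dot B_2),\qquad c_{j+1}=(B_j^2\,\dot B_{j+1})\quad(2\le j<m).
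\]
Pair off the points of the $2$-cycles of $a$ by a matching $y$ as in Lemma~\ref{match}, or by the $2$-cycles themselves if $m_2=2$. One pair completes $B_m$. The other pairs and $E$ are the blocks of colour $L_2$, with constant weight $1$. Give $B_1$ one of the colours $S^3,S^{111}$ and give $B_2,\dots,B_m$ the other, with the characters as weights.

In a solution $b(B_1)=\{x,u,\dot B_2\}$ and $b(x)\ne x$. So $x$ lies in a $3$-cycle with $b^{-1}(x)\in\{p,p'\}=a(E)$. Hence $h(b(x))\in E$, and the colours force $b(x)=u$ and $h(E)=E$. Thus $b$ contains either $c_1c_2$ or its conjugate by $(pp')$, and in both cases $h$ fixes $\dot B_2$.

For $2\le j<m$, interchanging the two other points of $B_j$ would give $b$ a fixed point. So $b$ contains $c_3,\dots,c_m$. On the remaining points $h$ commutes with $y$ and preserves the pair in $B_m$. It is therefore the identity there, by the choice of $y$.

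The test vector is $a\pm(pp')a(pp')$, with the sign depending on the colour of $B_1$. Adding the two shows that $a$ is a test vector.
\end{proof}

\begin{proposition}\label{three}
If $\mu=(3^m,1^r)$ is not $(3)$ or $(3,1)$ then $\CC_\mu$ is independent.
\end{proposition}
\begin{proof}
Here we use the indicator function of a single coset. Let $y=\prod_{j=1}^m(o_jp_jq_j)$ and let $F$ be its set of fixed points. Call the $o_j$ and the points of $F$ {\em marked}. Let $t$ be a permutation of the marked points, let $J\subseteq\{1,\dots,m\}$, and put $g=\prod_{j\in J}(p_jq_j)$. We look for all $b=th\in\CC_\mu$ with $h\in gZ(y)$. Such an $h$ preserves $F$ and maps the $j$th triple to the $\sigma(j)$th, for some $\sigma\in S_m$. It reverses the cyclic order exactly when $\sigma(j)\in J$.

The {\em gap} of a marked point is the number of steps of $h$ to the next marked point, so points of $F$ have gap $1$. A cycle of $h$ without marked points is also a cycle of $b$. The length of any other cycle of $b$ is the sum of the gaps of its marked points. As $b^3=e$, all gaps are at most $3$, and
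\begin{equation}\label{gaps}
\text{each point of gap $2$ shares a $3$-cycle of $b$ with a point of gap $1$.}
\end{equation}

Call a cycle of $\sigma$, and each of its indices, {\em good} if every cycle of $h$ above it has a marked point, and {\em bad} otherwise. On a good cycle the gaps have average $3$, so they all equal $3$ and
\begin{equation}\label{cube}
t(o_{\sigma^3(j)})=o_j .
\end{equation}
In particular $t$ preserves the set of $o_j$ with $j$ good.

A bad cycle has length $1$ or $3$. If it lies in $J$ then all its gaps are $2$. Indeed, for length $1$, $h$ is a transposition of the triple which fixes an unmarked point. For length $3$, $h^3$ is odd on each triple, so $h$ has an unmarked $3$-cycle and a $6$-cycle. The latter has three marked points in different triples, so their gaps are at most $2$ and sum to $6$.

For even $k\ge0$, by {\em rings on $k$ indices} we mean the following cycles of $t$ on $o_1,\dots,o_k$: none if $k=0$, one $k$-cycle if $3\nmid k$, and cycles of lengths $k-2$ and $2$ otherwise. These lengths are even, distinct and prime to $3$. Suppose the good indices are exactly those of the rings. Then (\ref{cube}) determines $\sigma$ on them, and $\sigma$ has one cycle on each ring.

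Label each point above a ring by $0,1,2$ according to the number of steps of $h$ since the last marked point. Each triple gets all three labels, and $h$ adds $1$ to the labels. So the cyclic order of the labels agrees and disagrees with that of $y$ alternately along $\sigma$. Conversely, any such labelling makes $b$ a product of $3$-cycles covering these triples. There are two such labellings of each ring, interchanged by swapping every $p_j$ with $q_j$. So each ring contributes a factor $a_0+a_0'$.

The supports of the $3$-cycles of $a_0$ and $a_0'$ connect all the points above the ring. These $3$-cycles therefore generate the alternating group, in which $a_0$ and $a_0'$ are conjugate. So Lemma~\ref{two} applies to this factor. It remains to choose $t$ and $J$.

(i) Suppose $m$ is even. Let $J$ contain all indices and let $t$ consist of rings on $m$ indices. Then $b$ preserves $F$, and by (\ref{gaps}) there are no bad indices. The rings account for all $m$ of the $3$-cycles, so $b$ fixes $F$ pointwise.

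(ii) Suppose $m$ is odd and $r\ge2$. Let $J$ contain all indices. Let $t$ consist of rings on $m-1$ indices and a transposition $(o_m\,x)$ with $x\in F$. Then $m$ is bad by (\ref{cube}). Only one cycle of $b$ meets both $F$ and its complement, so by (\ref{gaps}) no other index is bad. Apart from the rings, the test vector has the factor $(o_mp_mx)+(o_mq_mx)$ on $r+3\ge5$ points. The two centralisers generate the symmetric group of these points, so Lemma~\ref{two} applies.

(iii) Suppose $m\ge3$ is odd and $r\le1$. Let $J=\{1,\dots,m-1\}$. Let $t$ consist of rings on $m-3$ indices and the cycle $(o_{m-2}o_{m-1}o_m)$. Now $b$ has no fixed points outside $F$, so all bad cycles have length $3$. A permutation with exactly one $3$-cycle is not a cube, so the last three indices are bad by (\ref{cube}).

Above the cycle of $\sigma$ through $m$, the map $h^3$ is even on each triple and has a fixed point, so it is trivial. The gaps there are $1,1,1$ or $1,2,3$. By (\ref{gaps}) there is at most one other bad cycle. But the number of bad indices is odd, since the rings have even length. So only the last three indices are bad.

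If one of them had gap $3$ then $o_j=b^3(o_j)=t(o_j)$, which is false. So $h$ permutes their three marked points cyclically. It does so in the same direction as $t$, as otherwise $b$ would fix them. This determines $h$ on the nine points, and the resulting $b$ does have three $3$-cycles there. So the remaining factor is a single permutation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Sn}]
Proposition~\ref{five} covers $\ell\ge5$, and Propositions~\ref{four0} and~\ref{four1} cover $\ell=4$. For $\ell\le3$, Proposition~\ref{full}, Lemma~\ref{match} and Propositions~\ref{three2} and~\ref{three} cover everything except the three types listed.

For $(3)$ and $(2,2)$ every element of the class acts as the identity. For $(3,1)$ the conjugation representation lacks $S^{22}$, and the difference of the two $A_4$-class sums of $3$-cycles acts as zero on every other irreducible. So these three classes are not independent. The statement about $K$ follows from Lemma~\ref{gram}.
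\end{proof}

\section{Nondegeneracy for the conjugacy classes of $A_n$}

A class of $A_n$ which is also a class of $S_n$ has the same Killing form in both groups. The other classes come in pairs $\CC_\mu=\CC^+\sqcup\CC^-$, where $\mu$ has distinct odd parts.

\begin{lemma}\label{split}
If $n\ge5$ then $\C\CC^+$ and $\C\CC^-$ have the same irreducible constituents as representations of $A_n$.
\end{lemma}
\begin{proof}
Their characters $\theta^\pm$ are interchanged by conjugation with an odd permutation. So they agree at $g$ unless $g$ has distinct odd cycle lengths. For such $g$ the centraliser is generated by the cycles of $g$, and it meets $\CC_\mu$ only if $g\in\CC_\mu$.

Let $g\in\CC_\mu$. By Zolotarev's lemma, multiplication by a unit $u$ on $\Z/k\Z$, for $k$ odd, has sign the Jacobi symbol $(\frac uk)$. Hence
\[
\theta^+(g)-\theta^-(g)=\pm\prod_j\ \sum_{u\in(\Z/\mu_j\Z)^\times}\Big(\frac{u}{\mu_j}\Big).
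\]
This is zero, and we are done, unless every $\mu_j$ is a square.

In that case let $\lambda$ be the self-conjugate partition with principal hook lengths $\mu_j$, and let $\chi^\pm$ be the characters of the two constituents of $S^\lambda|_{A_n}$. By Frobenius's formula \cite[Section~2.5]{JK}, $\chi^+-\chi^-$ is supported on $\CC_\mu$ with values $\pm\prod_j\sqrt{\mu_j}$. So
\[
\theta^+-\theta^-=\pm\delta(\chi^+-\chi^-),\qquad \delta=\prod_j\varphi(\mu_j)/\sqrt{\mu_j},
\]
where $\varphi$ is Euler's function. The multiplicities of $\chi^+$ and $\chi^-$ in $\theta^+$ differ by $\delta$, and their sum is the multiplicity of $S^\lambda$ in $\C\CC_\mu=\prod_jL_{\mu_j}$. It is enough to show that this sum exceeds $\delta$.

By the Littlewood--Richardson rule, $S^\lambda$ occurs in the product of the Specht modules of its principal hooks. The hook of length $k$ gives the exterior power of degree $(k-1)/2$ of the standard representation. Its multiplicity in $L_k$ is the number of sets of $(k-1)/2$ nonzero residues modulo $k$ with sum zero. This is $1$ for $k=1$. For an odd square $k\ge9$, the sets stable under negation already number
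\[
\binom{(k-1)/2}{(k-1)/4}\ge\frac{k-1}2>\sqrt k>\frac{\varphi(k)}{\sqrt k}.
\]
Some part of $\mu$ is at least $9$, so the sum exceeds $\delta$.
\end{proof}

\begin{theorem}\label{An}
For $n\ge5$ every conjugacy class of $A_n$ is independent. Hence every nontrivial real class has nondegenerate Killing form, and Conjecture~\ref{con} holds for the alternating groups.
\end{theorem}
\begin{proof}
By Theorem~\ref{Sn} we need only consider a split class $\CC^+$. If $f\in\C\CC^+$ acts as zero on $\C\CC^+$, then by Lemma~\ref{split} it acts as zero on $\C\CC_\mu$. So $f=0$ by Theorem~\ref{Sn}. Now apply Lemma~\ref{gram}.
\end{proof}

\end{document}
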